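\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fC}{\mathfrak C}
\newcommand{\E}{\mathbf E}
\newcommand{\pr}[1]{\mathbf P\left\{#1\right\}}
\newcommand{\height}{\mathrm{ht}}
\newcommand{\type}{\mathbf t}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the packing and covering law]{A short proof of the packing and covering law\\ for random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
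Let $T_n$ be a critical Bienaym\'e tree with finite offspring variance $\sigma^2$, conditioned to have $n$ vertices. Atamanchuk, Briend, Donderwinkel and Herrera showed that at every scale $1\ll\gamma_n\ll n^{1/2}$ its packing and covering numbers are asymptotic to $\fC n/(\sigma^2\gamma_n^2)$ and $\fC n/(4\sigma^2\gamma_n^2)$, where $\fC$ is universal. We give a short proof that takes place entirely on discrete trees and needs only the cycle lemma and the local limit theorem.

The proof gives convergence in $L^1$ and evaluates the constant: $\fC=\Gamma(1/4)^4/(4\pi)=13.7503\ldots$ We also check that this agrees with the original expression for $\fC$ in terms of a Brownian tree, once a missing factor of $16$ is restored in that expression.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(\mathcal X,d)$ be a compact metric space and let $s>0$.

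\begin{dfn}[Covering]
An \emph{$s$-covering} is a subset of $\mathcal X$ that has a point at distance less than $s$ from each point of $\mathcal X$. The \emph{covering number} $\cC_s(\mathcal X)$ is the least size of an $s$-covering.
\end{dfn}

\begin{dfn}[Packing]
An \emph{$s$-packing} is a subset of $\mathcal X$ whose points are at pairwise distance at least $s$. The \emph{packing number} $\cP_s(\mathcal X)$ is the greatest size of an $s$-packing.
\end{dfn}

We apply these definitions to the vertex set of a random tree with its graph distance. Throughout, $\mu$ is an offspring distribution with mean $1$ and variance $\sigma^2\in(0,\infty)$, $T$ is a $\mu$-Bienaym\'e (Galton--Watson) tree, and $T_n$ is $T$ conditioned to have $n$ vertices. We only consider those $n$ for which $\pr{\#T=n}>0$.

\subsection{Our contribution}

We give a new proof of the main theorem of Atamanchuk, Briend, Donderwinkel and Herrera \cite{ABDH}. Set
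\[
K=\int_0^\infty\frac{dx}{\sqrt{1+x^4}}=\frac{\Gamma(1/4)^2}{4\sqrt\pi},
\qquad
\fC=4K^2=\frac{\Gamma(1/4)^4}{4\pi}.
\]

\begin{thm}\label{thm:main}
If $\gamma_n\to\infty$ and $\gamma_n/n^{1/2}\to0$, then
\[
\frac{\sigma^2\gamma_n^2}{n}\,\cP_{\gamma_n}(T_n)\to\fC
\qquad\text{and}\qquad
\frac{4\sigma^2\gamma_n^2}{n}\,\cC_{\gamma_n}(T_n)\to\fC
\]
in $L^1$, and hence in probability.
\end{thm}

In \cite{ABDH} the convergence is in probability, and the limit is described by an integral involving a Brownian tree. We compare the two descriptions in Section~\ref{sec:constant}.

The proof in \cite{ABDH} replaces $T_n$ by a skeleton spanned by random leaves and controls the rest of the tree by a stochastic ordering of forests with given degrees. It then finds the local limit of the skeleton and studies packings of that limit through a continuity theorem on the Brownian tree. None of these steps is needed here. We express the covering number as a count of fringe subtrees, compute the density of these subtrees in $T$, and pass to $T_n$ with one variance bound.

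The result of \cite{ABDH} for the Brownian continuum random tree (CRT) follows by a diagonal argument, given in Section~\ref{sec:crt}.

\begin{cor}\label{cor:crt}
Let $\cT$ be the Brownian CRT of mass $1$. Then $\delta^2\cP_\delta(\cT)$ and $4\delta^2\cC_\delta(\cT)$ converge to $\fC$ in probability as $\delta\to0$.
\end{cor}

\subsection{Outline of the paper}

We state three propositions and deduce Theorem~\ref{thm:main} from them. The first two concern the following labelling.

\begin{dfn}[Labels]\label{def:labels}
Fix an integer $r\ge1$ and a finite rooted tree $t$. Working from the leaves to the root, let the \emph{label} $X(v)$ of a vertex $v$ be the first entry of the list
\begin{equation}\label{eq:list}
0,\ 1,\ -1,\ 2,\ -2,\ \dots,\ r,\ -r
\end{equation}
that belongs to $\{X(w)+1: w\text{ is a child of }v\}\cup\{-r\}$. Let $N_j(t)$ be the number of vertices with label $j$.
\end{dfn}

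This is a form of the classical greedy algorithm for covering a tree by closed balls of radius $r$; see \cite{Slater,KH,TK}. A ball is placed at each vertex with label $0$. The label $j>0$ records a ball at a descendant at distance $j$, and the label $-j$ records that a ball is still needed within distance $j$. Up to a shift, the label is the \emph{type} used in \cite{ABDH} (see Lemma~\ref{lem:type}), a notion that goes back to Meir and Moon \cite{MM77}. The equality of covering and packing numbers below is also due to Meir and Moon \cite{MM75}. We prove the whole proposition in Section~\ref{sec:labels}.

\begin{prop}\label{prop:labels}
For every finite rooted tree $t$ and every integer $r\ge1$,
\[
N_0(t)\le\cC_{r+1}(t)=\cP_{2r+1}(t)\le N_0(t)+1
\qquad\text{and}\qquad
N_{-r}(t)\ge N_{-r+1}(t)\ge\dots\ge N_r(t).
\]
\end{prop}

Write $X$ for the label of the root of the unconditioned tree $T$. Its law, which depends on $r$, is studied in Section~\ref{sec:law}.

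\begin{prop}\label{prop:law}
If $r\to\infty$ and $\ell=o(r)$, then $\sigma^2r^2\,\pr{X=j}\to K^2$ uniformly over integers $j$ with $|j|\le\ell$.
\end{prop}

The \emph{fringe subtree} $t^{\uparrow v}$ consists of $v$ and its descendants. Note that it determines $X(v)$. For a set $A$ of finite plane trees, let $N(A,t)=\#\{v\in t:t^{\uparrow v}\in A\}$. The next bound is proved in Section~\ref{sec:fringe}.

\begin{prop}\label{prop:fringe}
There is a constant $C$, depending only on $\mu$, such that for every $n$ and every set $A$ of finite plane trees,
\[
\E\bigl|N(A,T_n)-nq\bigr|\le C\bigl(n^{1/2}+n^{3/4}q^{1/2}\bigr),
\qquad\text{where } q=\pr{T\in A}.
\]
In particular, if $A$ varies with $n$ and $q\gg n^{-1/2}$, then $N(A,T_n)/(nq)\to1$ in $L^1$.
\end{prop}

For fixed $A$, this law of large numbers is due to Aldous \cite{Ald91}. The cycle lemma and the local limit theorem are the usual tools for such counts \cite{Jan16,CD,DEP,KV}. In particular, Kortchemski and Vetter \cite{KV} treat much rarer classes $A$, under hypotheses on the size and clustering of the subtrees counted. In the range $q\gg n^{-1/2}$ there is no hypothesis to check.

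Since $\pr{X=0}$ has order $r^{-2}$, Proposition~\ref{prop:fringe} controls $N_0(T_n)$ directly only when $r\ll n^{1/4}$. To reach all $r\ll n^{1/2}$, we use the monotonicity of $N_j$ to trap $N_0$ between two averages over many labels. Devroye, Eide and Pra\l at \cite{DEP} used a related average, over depths, to bound the covering number up to a constant factor.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=r_n$ be integers with $1\ll r\ll n^{1/2}$. Put $\ell=\lceil r^{3/2}n^{-1/4}\rceil$, so that
\[
r^2n^{-1/2}\ll\ell\ll r.
\]
Let $A_+$ and $A_-$ be the sets of trees whose root label lies in $[0,\ell)$ and in $(-\ell,0]$, respectively. By Proposition~\ref{prop:labels},
\[
N(A_+,T_n)\le\ell\,N_0(T_n)\le N(A_-,T_n).
\]
By Proposition~\ref{prop:law}, $q_\pm:=\pr{T\in A_\pm}\sim K^2\ell/(\sigma^2r^2)\gg n^{-1/2}$. So Proposition~\ref{prop:fringe} gives $N(A_\pm,T_n)/(nq_\pm)\to1$ in $L^1$, and therefore $\sigma^2r^2N_0(T_n)/n\to K^2$ in $L^1$. As $r^2/n\to0$, Proposition~\ref{prop:labels} yields
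\begin{equation}\label{eq:integer}
\frac{\sigma^2r^2}{n}\,\cC_{r+1}(T_n)=\frac{\sigma^2r^2}{n}\,\cP_{2r+1}(T_n)\to K^2
\quad\text{in }L^1.
\end{equation}
Distances are integers, so $\cC_{\gamma_n}=\cC_{r+1}$ for $r=\lceil\gamma_n\rceil-1\sim\gamma_n$. Also $\cP_{2r+3}\le\cP_{\gamma_n}\le\cP_{2r+1}$ for $r=\lfloor(\gamma_n-1)/2\rfloor\sim\gamma_n/2$. Both claims now follow from \eqref{eq:integer}.
\end{proof}

\subsection{The limiting constant}\label{sec:constant}

Here is an informal account of where $K$ comes from. Let $a_j=\pr{X=j}$, $b_j=\pr{X=-j}$, $p=\pr{X=0}$ and $u_j=\pr{-j\le X<j}$. While $u_j$ is small, the branching property gives $b_j-a_j\approx\sigma^2u_j^2/2$, and it shows that the product $a_jb_j$ stays close to $p^2$. The difference and the product determine the sum, so
\[
\frac{du}{dj}\approx a+b\approx\sqrt{4p^2+\sigma^4u^4/4},
\qquad\text{whence}\qquad
r\approx\int_0^\infty\frac{du}{\sqrt{4p^2+\sigma^4u^4/4}}=\frac{K}{\sigma\sqrt p}.
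\]
Section~\ref{sec:law} makes this rigorous.

To state the description of the limit in \cite{ABDH}, let $\type_s(t)$ be the \emph{type} of a compact rooted metric space $t$. This is the greatest possible distance from the root to an $s$-packing of maximum size; it is attained, by compactness. Let $\cT^{(1/2)}$ be the tree coded by a Brownian excursion conditioned to reach height $1/2$, and put
\[
J=\int_0^{1/2}\pr{v<\type_1(\cT^{(1/2)})<1-v}\,dv.
\]
The formula printed in \cite[Section 1.3]{ABDH} is $\frac12e^{2-4J}$, and it should read $8e^{2-4J}$. Indeed, in \cite[Section 4]{ABDH} the integral
\[
\int_0^{s/2}\Bigl(\frac{2}{2+v}-\frac{2}{2+s/2}\Bigr)dv
=2\log\Bigl(1+\frac s4\Bigr)-\frac{2s}{4+s}
=2\log s-2-\log16+o(1)
\]
is evaluated as $2\log s-2$, and its negative is then exponentiated. With this correction the two descriptions agree.

\begin{prop}\label{prop:constant}
We have $8e^{2-4J}=4K^2$.
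\end{prop}

We prove this in Appendix~\ref{app:constant}, without using any result of \cite{ABDH}. The proof of Theorem~\ref{thm:main} does not depend on it.

\section{Tree formalisms}\label{sec:formalism}

Discrete trees are finite, rooted and ordered. We write $\rho$ for the root, $\#t$ for the number of vertices and $\height(t)$ for the height. The \emph{code} of a tree lists the numbers of children of its vertices in depth-first order. It determines the tree, and no code is a proper prefix of another. The part of the code of $t$ that starts at a vertex $v$ begins with the code of $t^{\uparrow v}$.

Let $\xi_1,\xi_2,\dots$ be independent with law $\mu$, and let $S_m=\xi_1+\dots+\xi_m$. The letters $c$ and $C$ denote positive constants that depend only on $\mu$ and may change from line to line. We use three standard facts.

\begin{enumerate}
\item[(F1)] Almost surely, $(\xi_1,\xi_2,\dots)$ begins with the code of a tree, and this tree has the law of $T$ \cite[Proposition 1.5]{LG}.
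\item[(F2)] (Cycle lemma.) A uniformly random cyclic shift of the code of $T_n$ has the law of $(\xi_1,\dots,\xi_n)$ conditioned on $S_n=n-1$. Moreover, $\pr{\#T=n}=\frac1n\pr{S_n=n-1}$ \cite[Section 15]{Jan12}.
\item[(F3)] (Local limit theorem.) For all $m\ge1$ we have $\sup_k\pr{S_m=k}\le Cm^{-1/2}$. If $\pr{\#T=n}>0$, then $\pr{S_n=n-1}\ge cn^{-1/2}$ \cite[Lemma 4.1]{Jan16}.
\end{enumerate}
None of these requires $\mu$ to be aperiodic. By (F2) and (F3), $\pr{\#T>k}\le Ck^{-1/2}$, and so
\begin{equation}\label{eq:hm}
h_m:=\sum_{k=1}^m\pr{\#T>k}\le Cm^{1/2}.
\end{equation}

\section{Packing numbers are fringe counts}\label{sec:labels}

We first record four properties of the labels.

\begin{enumerate}
\item[(L1)] If $X(v)>-r$, then $v$ has a child with label $X(v)-1$.
\item[(L2)] Let $0\le j<r$ and let $I$ be $[-j,j]$ or $[-j,j+1]$. Then $X(v)\in I$ if and only if some child of $v$ has its label in $I-1$.
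\item[(L3)] If $X(v)=0$ and $z$ is the ancestor of $v$ at distance $k\ge1$, then $-k<X(z)\le k$.
\item[(L4)] If $\height(t)\le r$, then $X(\rho)=\height(t)-r$.
\end{enumerate}
Property (L1) is immediate from Definition~\ref{def:labels}. Property (L2) holds because the integers in $I$ form an initial segment of \eqref{eq:list} that omits $-r$. Property (L3) follows from (L2) by induction on $k\le r$, taking $I=[-k+1,k]$, and it is trivial for $k>r$. Property (L4) follows by induction on the height, since the non-positive entries of \eqref{eq:list} appear in decreasing order.

\begin{proof}[Proof of Proposition~\ref{prop:labels}]
Distinct vertices have distinct children, so (L1) gives $N_j(t)\le N_{j-1}(t)$ for $j>-r$.

Call a vertex a \emph{centre} if its label is $0$, or if it is the root and its label is negative. The number $M$ of centres is $N_0(t)$ or $N_0(t)+1$. A closed ball of radius $r$ contains at most one point of a $(2r+1)$-packing, so $\cP_{2r+1}(t)\le\cC_{r+1}(t)$. It remains to show that $\cC_{r+1}(t)\le M\le\cP_{2r+1}(t)$.

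\smallskip
\emph{The covering.} A vertex $v$ that is not a centre has a neighbour whose label is smaller in absolute value. If $X(v)>0$, this is a child, by (L1). If $X(v)<0$, it is the parent, by (L2) with $I=[X(v)+1,-X(v)-1]$. Repeating this step, we reach a centre $c$ after at most $|X(v)|-|X(c)|$ moves. Hence
\begin{equation}\label{eq:balls}
\text{the closed balls of radius $r-|X(c)|$ around the centres $c$ cover $t$.}
\end{equation}
In particular, $\cC_{r+1}(t)\le M$.

\smallskip
\emph{The packing.} By (L1), from each centre $c$ there is a path $\pi_c$ leading away from the root, with labels $X(c),X(c)-1,\dots,-r$. Let $y_c$ be its last vertex. These paths are disjoint, because $c$ is the first centre met on the way from any vertex of $\pi_c$ to the root.

Take centres $c\ne c'$ and let $z$ be the most recent common ancestor of $y_c$ and $y_{c'}$. By symmetry we may assume that $z\notin\pi_{c'}$. Then $z$ is an ancestor of $c'$ at some distance $k\ge1$. So $c'$ is not the root, its label is $0$, and $d(z,y_{c'})=r+k$. If also $z\notin\pi_c$, then in the same way $d(z,y_c)>r$. If $z\in\pi_c$, then $d(z,y_c)=r+X(z)>r-k$ by (L3). In both cases $d(y_c,y_{c'})>2r$. Thus the vertices $y_c$ form a $(2r+1)$-packing of size $M$.
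\end{proof}

\section{Labelling the unconditioned tree}\label{sec:law}

Let $f$ be the generating function of $\mu$, and for $u\in[0,1]$ put
\[
g(u)=1-f(1-u),\qquad \psi(u)=u-g(u)=u^2\int_0^1(1-s)f''(1-su)\,ds.
\]
The derivative $g'$ is continuous, non-negative and non-increasing, with $g'(0)=1$. The function $\psi$ is convex, with $\psi(0)=0$ and $\psi(1)=\mu_0:=\mu(\{0\})\in(0,1)$. The ratio $\psi(u)/u^2$ is non-increasing, and $f''(1)=\sigma^2$. Therefore
\begin{equation}\label{eq:psi}
\mu_0u^2\le\psi(u)\le\mu_0u,
\qquad\text{and}\qquad
\psi(u)\sim\sigma^2u^2/2\quad\text{as }u\to0.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:law}]
For $0\le j\le r$ let
\[
a_j=\pr{X=j},\qquad b_j=\pr{X=-j},\qquad u_j=\pr{-j\le X<j}.
\]
Let $p=a_0=b_0$. By (L4), $p\ge\pr{\height(T)=r}>0$. For $0\le j<r$ let
\[
v_j=u_j+b_{j+1}\in[u_j,u_{j+1}],\qquad D_j=u_{j+1}-u_j=a_j+b_{j+1}.
\]

\smallskip
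\emph{Step 1: the increments $D_j$.} By the branching property, the probability that some child of the root has its label in a set $B$ is $g(\pr{X\in B})$. So (L2), applied to $[-j+1,j]$ and to $[-j,j]$, gives
\begin{equation}\label{eq:rec}
g(u_j)=u_j+a_j-b_j\quad(0\le j\le r),
\qquad
g(v_j)=u_j+a_j\quad(0\le j<r),
\end{equation}
where the first identity is trivial for $j=0$. Equivalently,
\begin{equation}\label{eq:diff}
b_j-a_j=\psi(u_j),\qquad b_{j+1}-a_j=\psi(v_j).
\end{equation}
Taking differences in \eqref{eq:rec} and using the mean value theorem, we get
\[
b_j=g(v_j)-g(u_j)=\beta_j\,b_{j+1},
\qquad
a_{j+1}=g(u_{j+1})-g(v_j)=\alpha_j\,a_j,
\]
where $\beta_j$ is a value of $g'$ on $[u_j,v_j]$ and $\alpha_j$ is a value of $g'$ on $[v_j,u_{j+1}]$. Since $g'$ is non-increasing, these numbers interlace:
\[
1\ge\beta_0\ge\alpha_0\ge\beta_1\ge\alpha_1\ge\cdots.
\]
In particular,
\begin{equation}\label{eq:mono}
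a_r\le\dots\le a_1\le p\le b_1\le\dots\le b_r,
\end{equation}
and every $\beta_j$ is positive. The interlacing also gives
\begin{equation}\label{eq:product}
1\le\frac{a_jb_{j+1}}{p^2}=\frac{\alpha_0\cdots\alpha_{j-1}}{\beta_0\cdots\beta_j}\le\frac1{\beta_j}.
\end{equation}
By \eqref{eq:diff}, we have the two identities
\begin{equation}\label{eq:D}
D_j^2=4a_jb_{j+1}+\psi(v_j)^2,
\qquad
D_j=a_j+a_{j+1}+\psi(u_{j+1}).
\end{equation}
Together with \eqref{eq:psi}, \eqref{eq:mono} and \eqref{eq:product}, they imply
\begin{equation}\label{eq:crude}
\max\{2p,\ \mu_0u_{j+1}^2\}\le D_j\le 2p+\psi(u_{j+1}).
\end{equation}
Summing the lower bound gives $2pr\le u_r\le1$, so $p\to0$ as $r\to\infty$. Also $u_r=1-a_r\ge1/2$, because $a_r\le b_r$.

\smallskip
\emph{Step 2: counting the increments.} Let $\kappa=2\sqrt p/\sigma$. Define $F_r$ on $[0,\infty)$ by
\[
F_r(x)=\frac{2p}{D_j}\quad\text{if }u_j\le\kappa x<u_{j+1}\text{ with }0\le j<r,
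\qquad
F_r(x)=0\quad\text{if }\kappa x\ge u_r.
\]
Each of the $r$ steps of $F_r$ has integral $2p/\kappa=\sigma\sqrt p$, so
\begin{equation}\label{eq:area}
\int_0^{u_j/\kappa}F_r(x)\,dx=j\sigma\sqrt p\qquad(0\le j\le r).
\end{equation}
By \eqref{eq:crude}, $F_r(x)\le\min\{1,\sigma^2/(2\mu_0x^2)\}$, an integrable bound that does not depend on $r$.

Fix $x\ge0$ and let $r\to\infty$. Since $\kappa\to0$ and $u_r\ge1/2$, for large $r$ there is a $j<r$ with $u_j\le\kappa x<u_{j+1}$. By \eqref{eq:crude} and \eqref{eq:psi}, $(1-\mu_0)u_{j+1}\le u_j+2p$, so $u_{j+1}=O(\kappa)$. A second use of \eqref{eq:crude} and \eqref{eq:psi} gives $D_j=O(\kappa^2)$, and hence $v_j/\kappa\to x$. It follows that $\psi(v_j)/(2p)\to x^2$ and $\beta_j\to1$. Now \eqref{eq:product} and the first identity in \eqref{eq:D} show that
\[
F_r(x)\to(1+x^4)^{-1/2}.
\]
By dominated convergence, this also holds in $L^1[0,\infty)$.

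Let $G(x)=\int_0^x(1+z^4)^{-1/2}\,dz$, a strictly increasing function with $G(0)=0$ and $G(\infty)=K$. From \eqref{eq:area}, first with $j=r$ and then with general $j$, we obtain
\begin{equation}\label{eq:limit}
r\sigma\sqrt p\to K
\qquad\text{and}\qquad
\max_{0\le j\le r}\bigl|G(u_j/\kappa)-Kj/r\bigr|\to0.
\end{equation}
If $\ell=o(r)$ is an integer, this gives $u_\ell=o(\kappa)$, and so $b_\ell-a_\ell=\psi(u_\ell)=o(p)$. By \eqref{eq:mono}, $\pr{X=j}\sim p\sim K^2/(\sigma^2r^2)$ uniformly over $|j|\le\ell$.
\end{proof}

\section{Counting fringe subtrees}\label{sec:fringe}

\begin{proof}[Proof of Proposition~\ref{prop:fringe}]
Let $x=(x_1,\dots,x_m)$ be a word of non-negative integers. Call position $i$ \emph{closed} if $(x_i,\dots,x_m)$ begins with the code of a tree, and \emph{open} otherwise. Let $Y(x)$ be the number of closed positions whose tree lies in $A$, and let $R(x)$ be the number of open positions. Set
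\[
\Delta(x)=|Y(x)-mq|+R(x).
\]

\smallskip
\emph{Step 1: independent letters.} Take $x=(\xi_1,\dots,\xi_m)$. By (F1), the infinite sequence $(\xi_i,\xi_{i+1},\dots)$ begins with the code of a tree $\tau_i$ that has the law of $T$. Position $i$ is open exactly when $\#\tau_i>m-i+1$, so $\E R(x)=h_m$.

Let $I_i$ be the indicator of $\{\tau_i\in A\}$ and let $Z=I_1+\dots+I_m$. Then $\E Z=mq$ and $Y(x)\le Z\le Y(x)+R(x)$. For $i<j$, the events $\{\tau_i\in A,\ \#\tau_i\le j-i\}$ and $\{\#\tau_i>j-i\}$ depend only on $\xi_i,\dots,\xi_{j-1}$, so they are independent of $I_j$. Their union contains $\{I_i=1\}$, and therefore
\[
\E[I_iI_j]\le q^2+q\,\pr{\#T>j-i}.
\]
Summing over pairs gives $\operatorname{Var}Z\le mq(1+2h_m)$. Since $\Delta(x)\le|Z-mq|+2R(x)$, the Cauchy--Schwarz inequality and \eqref{eq:hm} yield
\begin{equation}\label{eq:iid}
\E\,\Delta(\xi_1,\dots,\xi_m)\le C\bigl(m^{1/2}+m^{3/4}q^{1/2}\bigr).
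\end{equation}

\smallskip
\emph{Step 2: conditioning.} We may assume $n\ge2$. Cut a uniformly random cyclic shift of the code of $T_n$ into two words $x'$ and $x''$, of lengths $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Their positions correspond to the vertices of $T_n$. The tree read at a closed position is the fringe subtree of the corresponding vertex. Hence $N(A,T_n)-Y(x')-Y(x'')$ lies between $0$ and $R(x')+R(x'')$, and so
\[
|N(A,T_n)-nq|\le\Delta(x')+\Delta(x'').
\]
Consider either of the two words, and let $m$ be its length. By (F2), its law has density
\[
\frac{\pr{S_{n-m}=n-1-(x_1+\dots+x_m)}}{\pr{S_n=n-1}}
\]
with respect to the law of $(\xi_1,\dots,\xi_m)$. Since $n-m\ge n/3$, this density is at most $C$ by (F3). Applying \eqref{eq:iid} to each word finishes the proof.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Packing the CRT}\label{sec:crt}

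The CRT $\cT$ is the tree coded by twice a standard Brownian excursion. Aldous' theorem \cite{Ald93} (see \cite{LG} for the metric formulation) states that $\sigma n^{-1/2}T_n$ converges to $\cT$ in distribution in the Gromov--Hausdorff topology.

\begin{proof}[Proof of Corollary~\ref{cor:crt}]
Let $\mu$ be Poisson with mean $1$, so that $\sigma=1$. We claim that
\begin{equation}\label{eq:diag}
\lim_{\delta\to0}\limsup_{n\to\infty}\E\bigl|\delta^2\cP_{\delta\sqrt n}(T_n)-\fC\bigr|=0.
\end{equation}
Otherwise, the expectation would stay bounded away from $0$ along some $\delta_k\to0$ and $n_1<n_2<\cdots$ with $\delta_k\sqrt{n_k}\to\infty$. This contradicts Theorem~\ref{thm:main} with $\gamma_{n_k}=\delta_k\sqrt{n_k}$.

By Skorokhod's representation theorem we may assume that $n^{-1/2}T_n\to\cT$ almost surely. Then for fixed $\delta>0$ and $\eps\in(0,1)$, almost surely for all large $n$,
\[
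\cP_{(1+\eps)\delta\sqrt n}(T_n)\le\cP_\delta(\cT)\le\cP_{(1-\eps)\delta\sqrt n}(T_n).
\]
Let $n\to\infty$, then $\delta\to0$ using \eqref{eq:diag}, and finally $\eps\to0$. The same argument applies to covering numbers.
\end{proof}

\appendix

\section{The two expressions for the limiting constant}\label{app:constant}

We prove Proposition~\ref{prop:constant} by finding the law of $|2\type_1(\cT^{(1/2)})-1|$. We need two more classical results.

\begin{enumerate}
\item[(F4)] (Kolmogorov's estimate.) $\pr{\height(T)\ge r}\sim2/(\sigma^2r)$ as $r\to\infty$ \cite{KNS}.
\item[(F5)] Conditionally on $\height(T)\ge r$, the tree $T$ with distances divided by $2r+1$ converges in distribution to $\cT^{(1/2)}$ in the rooted Gromov--Hausdorff topology \cite[Theorem 4.1]{DLG}; see also \cite[Corollary 1.13]{LG}.
\end{enumerate}

\begin{lem}\label{lem:type}
For every finite rooted tree $t$ we have $\type_{2r+1}(t)=r+X(\rho)$.
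\end{lem}

\begin{proof}
We use the notation of Section~\ref{sec:labels}. The vertices $y_c$ form a maximum $(2r+1)$-packing. If $c=\rho$, then $d(\rho,y_c)=r+X(\rho)$. If $c\neq\rho$, then $d(\rho,y_c)=r+d(\rho,c)\ge r+X(\rho)$ by (L3). So $\type_{2r+1}(t)\ge r+X(\rho)$.

Conversely, a maximum packing has as many points as there are balls in \eqref{eq:balls}, with at most one point in each ball. It therefore meets every one of them. One of these balls lies within distance $r+X(\rho)$ of the root. If $X(\rho)\le0$, it is the ball around $\rho$. If $X(\rho)>0$, it is the ball around a centre at depth $X(\rho)$, which exists by (L1).
\end{proof}

The next lemma also follows from Lemma~\ref{lem:type}, (F5) and the continuity theorem of \cite[Section 7]{ABDH}. We give a direct proof by scaling.

\begin{lem}\label{lem:conv}
Conditionally on $\height(T)\ge r$, the ratio $X/r$ converges in distribution to $W:=2\type_1(\cT^{(1/2)})-1$ as $r\to\infty$.
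\end{lem}

\begin{proof}
For a compact rooted metric space $t$, $s>0$ and $v\ge0$, let $M_t(s,v)$ be the greatest size of an $s$-packing whose points are all at distance at least $vs$ from the root. Then $\type_1(t)\ge v$ if and only if $M_t(1,v)=M_t(1,0)$.

Fix $v\ge 0$. If $t_k\to t$ in the rooted Gromov--Hausdorff topology and $\eps\in(0,1)$, then moving packings along correspondences of small distortion gives
\[
M_t(1+\eps,v)\le M_{t_k}(1,v)\le M_t(1-\eps,v)\qquad\text{for large }k.
\]
So $t\mapsto M_t(1,v)$ is continuous at every $t$ for which $M_t(\cdot,v)$ has no jump at $1$.

Let $\mathfrak n$ be It\^o's excursion measure, viewed as a $\sigma$-finite measure on rooted trees. For each $t$ the function $M_t(\cdot,v)$ is non-increasing, so it has countably many jumps. By Fubini's theorem, for some $s>0$ the set of trees with a jump at $s$ is $\mathfrak n$-null. By Brownian scaling, dilating all distances multiplies $\mathfrak n$ by a constant, so the same is true for $s=1$.

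The law of $\cT^{(1/2)}$ is $\mathfrak n(\,\cdot\mid\height\ge1/2)$. Thus the integer-valued maps $t\mapsto M_t(1,v)$ and $t\mapsto M_t(1,0)$ are almost surely continuous at $\cT^{(1/2)}$. By (F5) and Lemma~\ref{lem:type}, for every $v\ge0$,
\[
\pr{\frac{r+X}{2r+1}\ge v\ \Big|\ \height(T)\ge r}\to\pr{\type_1(\cT^{(1/2)})\ge v}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:constant}]
Fix $y\in(0,1)$ and let $j=\lfloor yr\rfloor$. By (L4),
\[
\pr{-j\le X<j,\ \height(T)\ge r}=u_j-\pr{r-j\le\height(T)<r}.
\]
By \eqref{eq:limit}, $u_j/\kappa\to G^{-1}(Ky)$ and $\kappa\sim2K/(\sigma^2r)$. Dividing by $\pr{\height(T)\ge r}$ and using (F4) and Lemma~\ref{lem:conv}, we find that for all but countably many $y\in(0,1)$,
\[
\pr{|W|<y}=KG^{-1}(Ky)-\frac1{1-y}+1.
\]
The substitution $y=1-2v$ gives $4J=2\int_0^1\pr{|W|<y}\,dy$. For $x>0$, the substitution $y=G(z)/K$ gives
\begin{align*}
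\int_0^{G(x)/K}\Bigl(KG^{-1}(Ky)-\frac1{1-y}\Bigr)dy
&=\int_0^x\frac{z\,dz}{\sqrt{1+z^4}}+\log\frac{K-G(x)}{K}\\
&=\frac12\log\bigl(x^2+\sqrt{1+x^4}\bigr)+\log\frac{K-G(x)}{K}.
\end{align*}
As $x\to\infty$ we have $K-G(x)\sim1/x$, so this tends to $\frac12\log(2/K^2)$. Hence $4J=2+\log(2/K^2)$, that is, $8e^{2-4J}=4K^2$.
\end{proof}

\begin{rem}
A crude bound already shows that the prefactor $\frac12$ is too small. By (L4), $\pr{X=0}\ge\pr{\height(T)=r}$. Summing over $r\ge r_0$, letting $r_0\to\infty$ and using (F4), we see that the limit of $\sigma^2r^2\,\pr{X=0}$ is at least $2$. So $\fC\ge8$, whereas $\frac12e^{2-4J}\le e^2/2<4$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ald91}
D.~Aldous.
Asymptotic fringe distributions for general families of random trees.
\emph{Ann. Appl. Probab.} 1 (1991), 228--266.

\bibitem{Ald93}
D.~Aldous.
The continuum random tree III.
\emph{Ann. Probab.} 21 (1993), 248--289.

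\bibitem{ABDH}
C.~Atamanchuk, S.~Briend, S.~Donderwinkel and E.~Herrera.
Packing and covering random trees.
arXiv:2610.40150, 2026.

\bibitem{CD}
X.~S. Cai and L.~Devroye.
A study of large fringe and non-fringe subtrees in conditional Galton--Watson trees.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 14 (2017), 579--611.

\bibitem{DEP}
L.~Devroye, A.~Eide and P.~Pra\l at.
Burning random trees.
arXiv:2404.01545, 2024.

\bibitem{DLG}
T.~Duquesne and J.-F. Le~Gall.
Probabilistic and fractal aspects of L\'evy trees.
\emph{Probab. Theory Related Fields} 131 (2005), 553--603.

\bibitem{Jan12}
S.~Janson.
Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation.
\emph{Probab. Surv.} 9 (2012), 103--252.

\bibitem{Jan16}
S.~Janson.
Asymptotic normality of fringe subtrees and additive functionals in conditioned Galton--Watson trees.
\emph{Random Structures Algorithms} 48 (2016), 57--101.

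\bibitem{KH}
O.~Kariv and S.~L. Hakimi.
An algorithmic approach to network location problems. I: The $p$-centers.
\emph{SIAM J. Appl. Math.} 37 (1979), 513--538.

\bibitem{KNS}
H.~Kesten, P.~Ney and F.~Spitzer.
The Galton--Watson process with mean one and finite variance.
\emph{Theory Probab. Appl.} 11 (1966), 513--540.

\bibitem{KV}
I.~Kortchemski and L.~Vetter.
Rare subtree patterns in size-conditioned Bienaym\'e trees: Poisson approximation and declumping.
arXiv:2607.22291, 2026.

\bibitem{LG}
J.-F. Le~Gall.
Random trees and applications.
\emph{Probab. Surv.} 2 (2005), 245--311.

\bibitem{MM75}
A.~Meir and J.~W. Moon.
Relations between packing and covering numbers of a tree.
\emph{Pacific J. Math.} 61 (1975), 225--233.

\bibitem{MM77}
A.~Meir and J.~W. Moon.
Packing and covering constants for certain families of trees.
I, \emph{J. Graph Theory} 1 (1977), 157--174;
II, \emph{Trans. Amer. Math. Soc.} 233 (1977), 167--178.

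\bibitem{Slater}
P.~J. Slater.
$R$-domination in graphs.
\emph{J. Assoc. Comput. Mach.} 23 (1976), 446--450.

\bibitem{TK}
V.~Turau and S.~K\"ohler.
A distributed algorithm for minimum distance-$k$ domination in trees.
\emph{J. Graph Algorithms Appl.} 19 (2015), 223--242.

\end{thebibliography}

\end{document}
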